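# How many Brownian predators make the $p$-th moment of the capture time finite?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian prey on the line is pursued from one side by $n$ independent Brownian predators. Ratzkin and Treibergs proved that the capture time has finite mean exactly when $n\ge4$. We find the threshold for the $p$-th moment up to a factor $1+o(1)$ as $p\to\infty$. To do so we determine the survival exponent $\gamma_n$ up to an additive $o(1)$; previously only its leading term $\frac14\log n$ was known. We also prove $\gamma_4>1.0215$ by a computation that can be checked by hand.

## 1. Introduction

Let $B_0,\dots,B_n$ be independent standard Brownian motions started at $0$. For $\sigma>0$, put
$$\tau_n=\inf\{t:\ 1+\sigma B_0(t)=\max_{1\le i\le n}B_i(t)\}.$$
The classical problem of Bramson and Griffeath [BG] is the case $\sigma=1$.

We use the following theorem of DeBlassie [DB]; see also [BS]. Let a cone in $\mathbb R^d$ be generated by a Lipschitz domain of $\mathbb S^{d-1}$ with first Dirichlet eigenvalue $\lambda$. Then the exit time $\tau$ of Brownian motion from the cone satisfies
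$$\mathbb P(\tau>t)\sim Ct^{-\nu/2},\qquad\text{where } \nu>0,\quad \nu(\nu+d-2)=\lambda. \tag{1}$$
Only $C>0$ depends on the starting point.

Thus $\mathbb P(\tau_n>t)\sim Ct^{-\gamma_n}$, with $\gamma_n$ nondecreasing in $n$, and $\mathbb E\tau_n^p<\infty$ if and only if $p<\gamma_n$. Define
$$N(p)=\min\{n:\ \mathbb E\tau_n^p<\infty\}.$$

### Previous results (for $\sigma=1$)

* The mean is infinite for $n\le3$ and finite for $n\geq5$ [BG, LS1]. Ratzkin and Treibergs [RT] proved $N(1)=4$ by showing $\gamma_4\ge1.00007$.
* Dahne and Salvy [DS] certified the eigenvalue that gives $\gamma_3=0.91287\ldots$. Inserting it into the method of [RT] gives a lower bound of about $1.0057$ for $\gamma_4$. This is the best rigorous bound I know of. Biroli [B] recently gave an exact equation for $\gamma_3$, and reports the numerical value $\gamma_4\approx1.03227$.
* For large $n$, Kesten [K] proved $\limsup\gamma_n/\log n\le\frac14$, and Li and Shao [LS2] proved $\gamma_n/\log n\to\frac14$. This gives $N(p)=e^{(4+o(1))p}$. Molchan [M] obtained leading-order results for other Gaussian processes.

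### New results

Let $-a=-2.33810\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$. Let $\gamma_{\rm E}$ be Euler's constant, and let $\psi=\Gamma'/\Gamma$.

**Theorem 1.** *For each $\sigma>0$ there is a constant $\kappa=\kappa(\sigma)$ such that, as $n\to\infty$,*
$$4\sigma^2\gamma_n=\log n+a\,(4\sigma^4\log n)^{1/3}-\tfrac12\log(4\pi\log n)-\sigma^2+\kappa+o(1).$$
*The constant is given by the variational problem of Section 2, and*
$$2\gamma_{\rm E}+\psi(1+\sigma^{-2})\ \le\ \kappa\ \le\ 2\gamma_{\rm E}+\log(1+\sigma^{-2}).$$
*In particular, $1.577<\kappa(1)<1.848$.*

**Theorem 2.** *As $p\to\infty$,*
$$N(p)\sim 4\sigma\sqrt{\pi p}\;\exp\!\Big(\sigma^2\big(4p-a(16p)^{1/3}+1\big)-\kappa\Big).$$
*For $\sigma=1$ this reads $N(p)\sim C_*\sqrt p\;e^{4p-a(16p)^{1/3}}$, with $3.03<C_*<3.99$.*

**Theorem 3.** *For $\sigma=1$ we have $\gamma_4>1.0215$. Hence, for every $p\in[1,\,1.0215]$, $\mathbb E\tau_n^p<\infty$ if and only if $n\ge4$.*

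The case $p=1$ of Theorem 3 is the main theorem of [RT].

Krapivsky and Redner [KR] proposed replacing the predators by a deterministic wall, and the cone approximation of Ben-Naim and Krapivsky [BK] leads to a parabolic cylinder equation of the same kind. The Airy term is what such a wall produces. However, a wall at the Gaussian $1/n$ quantile would give $\kappa=0$, so the fluctuations of the leading predators contribute at constant order. The constant $\kappa$ plays the role of a scattering length. I do not obtain it in closed form.

### Notation

Put $\alpha=\sigma^{-2}$. Constants $C$ may depend on $\sigma$. We repeatedly use the ground-state identity: if $f>0$ solves $(\omega f')'=qf$, then
$$\int_s^t(\omega u'^2+qu^2)=\int_s^t \omega f^2\big((u/f)'\big)^2+\Big[\omega\frac{f'}f u^2\Big]_s^t. \tag{2}$$

## 2. The constant $\kappa$

For $m\ge1$, let $\eta_1,\dots,\eta_m$ be independent with distribution function and density
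$$F_m(s)=\exp(-e^{-s}/m),\qquad p_m(s)=e^{-s}F_m(s)/m.$$
Their maximum $M$ has distribution function $F=F_1$. In particular, $\mathbb P(M>s)\le e^{-s}$.

Call $h(z,\eta)$, defined on $(-\infty,R]\times\mathbb R^m$, *admissible* if it is bounded, Lipschitz, and zero on $\{z\le M\}$. With $\nabla$ the gradient in $\eta$, define
$$\mathcal E_R(h)=\int_{-\infty}^R\mathbb E\big[h_z^2+\alpha|\nabla h|^2\big]\,dz,$$
$$\operatorname{cap}(R)=\inf\{\mathcal E_R(h):\ m\ge1,\ h\text{ admissible},\ \mathbb E\,h(R,\eta)^2=1\},$$
$$\kappa_R=R-1/\operatorname{cap}(R).$$

**Lemma 4.** *We have $\operatorname{cap}(R)>0$, and $\kappa_R$ is nondecreasing in $R$. Its limit*
$$\kappa:=\lim_{R\to\infty}\kappa_R$$
*is at most $2\gamma_{\rm E}+\log(1+\alpha)$.*

*Proof.* Let $h$ be admissible, put $G(z)=(\mathbb Eh^2)^{1/2}$, and suppose $G(R)=1$. By Cauchy–Schwarz, $G'^2\le\mathbb Eh_z^2$.

*Positivity.* If $u$ vanishes on $[z,\infty)$, then $u(s)^2\le\int_s^zp_m^{-1}\cdot\int u'^2p_m$ for $s<z$. Hence
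$$\int u^2p_m\le\int_{-\infty}^z\frac{F_m}{p_m}\cdot\int u'^2p_m=me^z\int u'^2p_m.$$
Summing over the $m$ coordinates gives $G^2\le e^z\,\mathbb E|\nabla h|^2$. Therefore
$$\mathcal E_R(h)\ge\int_{-\infty}^R(G'^2+\alpha e^{-R}G^2)\ge(\alpha e^{-R})^{1/2}.$$

*Monotonicity.* For $r<R$,
$$\begin{aligned}\mathcal E_R(h)&\ge\operatorname{cap}(r)G(r)^2+\frac{(1-G(r))^2}{R-r}+\alpha\int_r^R\mathbb E|\nabla h|^2\\&\ge\frac1{R-\kappa_r}+\alpha\int_r^R\mathbb E|\nabla h|^2,\end{aligned} \tag{3}$$
where the second line minimizes over $G(r)$. Thus $\kappa_R\ge\kappa_r$.

*Upper bound.* Put $u_z(s)=(1-e^{s-z})_+$ and $v_z=u_z/\|u_z\|$, with norms in $L^2(p_m)$. Take
$$h=f(z)\prod_{i=1}^m v_z(\eta_i),$$
where $f$ is Lipschitz with bounded support and $f(R)=1$. Since $\partial_zv_z\perp v_z$,
$$\mathbb Eh_z^2=f'^2+mf^2\|\partial_zv_z\|^2,\qquad \mathbb E|\nabla h|^2=mf^2\|\partial_sv_z\|^2.$$
Moreover $\|\partial_zv_z\|\le\|\partial_zu_z\|/\|u_z\|$, and
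$$m\|\partial_zu_z\|^2=m\|\partial_su_z\|^2\le\int_{-\infty}^ze^{2(s-z)}e^{-s}\,ds=e^{-z}.$$
As $m\to\infty$, $\|u_z\|\to1$ uniformly on the support of $f$. Hence
$$\operatorname{cap}(R)\le\int_{-\infty}^R\big(f'^2+(1+\alpha)e^{-z}f^2\big)\,dz.$$

Let $f$ approximate $f_0/f_0(R)$, where $f_0(z)=2K_0(2\sqrt{1+\alpha}\,e^{-z/2})$ and $K_0$ is the modified Bessel function. Since $f_0''=(1+\alpha)e^{-z}f_0$, we get $\operatorname{cap}(R)\le f_0'(R)/f_0(R)$. The series for $K_0$ gives
$$f_0(z)=z-2\gamma_{\rm E}-\log(1+\alpha)+O(ze^{-z}),\qquad f_0'(z)=1+O(ze^{-z}).$$
The bound on $\kappa$ follows. ∎

We next show that near-minimizers can be taken almost constant at $z=R$. Let $\chi(s)=\min(1,s_+)$.

**Lemma 5.** *For all large $R$ there are $m$ and an admissible $h$ that vanishes for all sufficiently negative $z$ and satisfies*
$$h(R,\eta)=\chi(R-M),\qquad \mathcal E_R(h)\le\frac1{R-\kappa}+o(R^{-2}).$$

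*Proof.* We have $F\le p_1$ on $(-\infty,0]$ and $1-F\le e\,p_1$ on $[0,\infty)$. Integration by parts and Cauchy–Schwarz then give $\int(u-u(0))^2p_1\le4e^2\int u'^2p_1$. Each $F_m$ is a translate of $F$, and Poincaré inequalities tensorize. So for every $m$,
$$\operatorname{Var}u(\eta)\le4e^2\,\mathbb E|\nabla u|^2. \tag{4}$$

Choose an admissible $g\ge0$ with $\mathbb Eg(R,\eta)^2=1$ and $\mathcal E_R(g)\le\operatorname{cap}(R)+R^{-3}=O(R^{-1})$. Put $r=R/2$, $\bar g(z)=\mathbb Eg(z,\eta)$ and $w=g-\bar g$. By (3) and (4),
$$\int_r^R\mathbb Ew^2\le C\Big(\frac1{R-\kappa_R}-\frac1{R-\kappa_r}+R^{-3}\Big)=O(R^{-2}).$$
Also $\int_r^R(\bar g'^2+\mathbb Ew_z^2)=O(R^{-1})$. Hence
$$\mathbb Ew(R,\eta)^2\le\frac1r\int_r^R\mathbb Ew^2+2\Big(\int_r^R\mathbb Ew^2\int_r^R\mathbb Ew_z^2\Big)^{1/2}=O(R^{-3/2}).$$
It follows that $\bar g(R)=1-O(R^{-3/2})$, and that $\bar g=O(1)$ on $[r,R]$.

Let $t(z)=(z-r)_+/r$ and $h_0=\bar g+(1-t)w$. Since $\mathbb Ew_z=0$, we have $\mathbb E(\bar g'+(1-t)w_z)^2\le\mathbb Eg_z^2$. The triangle inequality gives
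$$\mathcal E_R(h_0)^{1/2}\le\mathcal E_R(g)^{1/2}+\frac1r\Big(\int_r^R\mathbb Ew^2\Big)^{1/2}=\mathcal E_R(g)^{1/2}+O(R^{-2}).$$

The function $h_1=(1-t)g+t\bar g\,\chi(z-M)$ is admissible. The difference $h_0-h_1=t\bar g\,(1-\chi(z-M))$ is supported in $\{z\ge r,\ M\ge r-1\}$, so its energy is $O(Re^{-R/2})$. Thus $h=h_1/\bar g(R)$ has the required boundary value, and
$$\mathcal E_R(h)\le\operatorname{cap}(R)+O(R^{-5/2})=\frac1{R-\kappa}+o(R^{-2}).$$

Finally, multiply $h$ by $\chi(z+K)$. The change in energy tends to $0$ as $K\to\infty$, because $h$ is bounded, Lipschitz and supported in $\{M\le z\}$, and $F$ is integrable at $-\infty$. ∎

**Lemma 6.** $\kappa\ge2\gamma_{\rm E}+\psi(1+\alpha)$.

*Proof.* Take $h$ from Lemma 5 and put $\bar h=\mathbb Eh$. Since $h_z=0$ on $\{M>z\}$, we have $\bar h'^2\le F\,\mathbb Eh_z^2$.

Integration by parts in $\eta_i$ gives $\bar h=-\mathbb E[me^{\eta_i}\partial_ih]$. Averaging over $i$ and applying Cauchy–Schwarz,
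$$\bar h^2\le\mathbb E\Big[\sum_ie^{2\eta_i};\,M<z\Big]\,\mathbb E|\nabla h|^2\le e^zF(z)\,\mathbb E|\nabla h|^2.$$
Consequently
$$\mathcal E_R(h)\ge\int_{-\infty}^R\frac{\bar h'^2+\alpha e^{-z}\bar h^2}{F}\,dz.$$

The equation $(f'/F)'=\alpha e^{-z}f/F$ has the positive solution
$$f_1(z)=\Gamma(1+\alpha)\,e^{-t}\,U(1+\alpha,1,t),\qquad t=e^{-z},$$
where $U$ is Tricomi's confluent hypergeometric function. Its series [DLMF, §13.2] gives
$$f_1(z)=z-2\gamma_{\rm E}-\psi(1+\alpha)+O(ze^{-z}),\qquad f_1'(z)=1+O(ze^{-z}).$$
Since $\bar h(R)\ge1-e^{1-R}$, identity (2) yields
$$\mathcal E_R(h)\ge\frac{1-O(Re^{-R})}{R-2\gamma_{\rm E}-\psi(1+\alpha)}.$$
Compare this with Lemma 5 and let $R\to\infty$. ∎

## 3. A Gaussian form of the problem

Let $\mu$, $\varphi$ and $\Phi$ be the standard Gaussian measure, density and distribution function, and put $\bar\Phi=1-\Phi$.

The time $\tau_n$ is the exit time from the cone $\{\sigma x_0>\max_{i\geq 1} x_i\}\subset\mathbb R^{n+1}$. By (1), the first spherical eigenfunction extends to a positive harmonic function $u$ on this cone, homogeneous of degree $2\gamma_n$ and zero on the boundary. It satisfies $-\Delta u+x\cdot\nabla u=2\gamma_nu$ and has finite Gaussian energy. Being positive, it is the Dirichlet ground state of the Ornstein–Uhlenbeck operator on the cone.

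In the variable $x_0$, use the identity
$$\int v'^2\,d\mu=\int\Big(g'^2+\big(\tfrac{x^2}4-\tfrac12\big)g^2\Big)dx,\qquad g=v\sqrt\varphi, \tag{5}$$
and then set $y=\sigma x_0$. Define $b=b_n$ by $\Phi(b)^n=e^{-1}$. The Rayleigh principle becomes
$$\Lambda_n:=\alpha\big(2\gamma_n+\tfrac12\big)-\frac{\alpha^2b^2}4=\inf_g\frac{Q(g)}{\|g\|^2}, \tag{6}$$
where $\|g\|^2=\int\mathbb Eg^2\,dy$ and
$$Q(g)=\int_{\mathbb R}\mathbb E\big[g_y^2+\alpha|\nabla g|^2+Vg^2\big]dy,\qquad V(y)=\frac{\alpha^2}4(y^2-b^2).$$
Here $\mathbb E$ and $\nabla$ refer to $x=(x_1,\dots,x_n)$ with law $\mu^{\otimes n}$, and $g(y,x)$ vanishes for $y\le\max x_i$. The infimum is the same over compactly supported Lipschitz functions and over locally Lipschitz functions of finite energy and norm.

**Proposition 7.** *Let $L=(2b^2/\alpha^2)^{1/3}$. Then $\Lambda_n=\frac{\alpha^2}2\big(aL+\kappa+o(1)\big)$.*

This implies Theorem 1. Indeed, it says that $\sigma^2(4\gamma_n+1)=b^2/2+aL+\kappa+o(1)$. Since $n\bar\Phi(b)\to1$,
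$$\frac{b^2}2=\log n-\frac12\log(4\pi\log n)+o(1),\qquad L=(4\sigma^4\log n)^{1/3}+o(1). \tag{7}$$
The bounds on $\kappa$ are Lemmas 4 and 6.

The proof of Proposition 7 uses two tools. In both, $R>0$ and $k<R$ are fixed and $n\to\infty$.

**Transport.** The increasing diffeomorphism $S(x)=-\log(-n\log\Phi(x))$ of $\mathbb R$ sends $\mu$ to the law $F_n$, and $S(b)=0$. Its derivative $S'=\varphi/(\Phi|\log\Phi|)$ does not depend on $n$. It tends to $0$ at $-\infty$, and $S'(x)\sim x$ at $+\infty$. So, with $y_R=S^{-1}(R)$,
$$b(y_R-b)\to R,\qquad S'\sim b\ \text{ uniformly on }[b-2,y_R],\qquad \sup_{x\le y_R}S'(x)\sim b. \tag{8}$$

**The Airy profile.** Put $V_0(y)=\frac{\alpha^2}2b(y-b)$, so that $V-V_0=\frac{\alpha^2}4(y-b)^2\ge0$. Put $\varepsilon_k=\frac{\alpha^2}2(aL+k)$. Let $A(y)$ be the multiple of
$$\mathrm{Ai}\Big(\frac{b(y-b)-k}L-a\Big)$$
with $A(y_R)=1$. For large $n$ it is positive on $[y_R,\infty)$. The Airy equation and the simplicity of the zero $-a$ give
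$$A''=(V_0-\varepsilon_k)A,\qquad A'(y_R)\sim\frac b{R-k}. \tag{9}$$

## 4. The lower bound

The map $S$ is nearly affine close to $b$, but not on the bulk of the Gaussian measure. We therefore first remove the dependence of $g$ on predators far behind the prey. The cost must not accumulate over the $n$ coordinates. We arrange this by averaging $g^2$ rather than $g$, which exploits the convexity of Fisher information.

Let $\theta(x)$ equal $\pi/2$ for $x\le b-2$, equal $0$ for $x\ge b-1$, and be linear in between. Define a Markov operator preserving $\mu$ by
$$Jw=w\cos^2\theta+\frac{\int w\sin^2\theta\,d\mu}{\int\sin^2\theta\,d\mu}\,\sin^2\theta.$$

**Lemma 8.** *Let $b>2$, let $u\ge0$ be bounded and Lipschitz, and put $\tilde u=\sqrt{J(u^2)}$. Then, in $L^2(\mu)$,*
$$\|\tilde u'\|\le\Big(1+\frac5{b-2}\Big)\|u'\|.$$

*Proof.* Write $\tilde u^2=u^2\cos^2\theta+\rho^2\sin^2\theta$, where $\rho$ is the $L^2$ norm of $u$ for the probability measure proportional to $\sin^2\theta\,d\mu$. Then
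$$\tilde u\tilde u'=uu'\cos^2\theta+\theta'(\rho-u)(\rho+u)\sin\theta\cos\theta.$$
Both $u\cos^2\theta$ and $(\rho+u)\sin\theta\cos\theta$ are at most $\tilde u$, the latter by Cauchy–Schwarz. Hence, almost everywhere,
$$|\tilde u'|\le|u'|+|\theta'|\,|u-\rho|.$$

Let $\bar u=\int u\,d\mu$. Since $\int\sin^2\theta\,d\mu\ge\frac12$, the triangle inequality gives $|\rho-\bar u|\le\sqrt2\,\|u-\bar u\|$. The Gaussian Poincaré inequality then gives $\|u-\rho\|^2\le3\|u'\|^2$. By (5),
$$\int x^2(u-\rho)^2d\mu\le4\|u'\|^2+2\|u-\rho\|^2\le10\|u'\|^2.$$
Finally, $|\theta'|\le\frac\pi2\mathbf 1_{x\ge b-2}$ and $\frac\pi2\sqrt{10}<5$. ∎

**Lemma 9.** *Fix $R>0$. Let $g\ge0$ be a compactly supported Lipschitz function vanishing for $y\le\max x_i$, and put $G=(\mathbb Eg^2)^{1/2}$. Then, uniformly in $g$,*
$$\int_{-\infty}^{y_R}\mathbb E\big[g_y^2+\alpha|\nabla g|^2+Vg^2\big]dy\ \ge\ (1-o(1))\,b\operatorname{cap}(R)\,G(y_R)^2.$$

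*Proof.* Write $D(g)=\int_{-\infty}^{y_R}\mathbb E[g_y^2+\alpha|\nabla g|^2]\,dy$.

*Step 1: the potential is negligible.* If $u$ vanishes on $[y,\infty)$, then $(\int u\,d\mu)^2\le\Phi(y)\|u\|^2$. By the Gaussian Poincaré inequality, $\|u'\|^2\ge\bar\Phi(y)\|u\|^2$. Summing over coordinates gives
$$\mathbb E|\nabla g|^2\ge n\bar\Phi(y)\,G(y)^2.$$
Put $y_*=b-b^{-3/4}$. Using $n\bar\Phi(b)\to1$ and $\bar\Phi(b-t)\ge e^{bt-t^2/2}\bar\Phi(b)$ for $t\geq0$, we obtain
$$\int_{-\infty}^{y_*}G^2\le Ce^{-b^{1/4}}D(g),\qquad \sup_{y\le b}G^2\le\int_{-\infty}^b(G^2+G'^2)\le CD(g). \tag{10}$$
Now $V\ge-Cb^2$ everywhere, $V\ge-Cb^{1/4}$ on $[y_*,b]$, and $V\ge0$ on $[b,\infty)$. Therefore
$$\int_{-\infty}^{y_R}VG^2\ge-C\big(b^2e^{-b^{1/4}}+b^{-1/2}\big)D(g)=-o(1)D(g).$$

*Step 2: cutoff.* Let $g_1=\chi(2(y-b+1))\,g$. It vanishes for $y\le b-1$ and equals $g$ for $y\ge b-\frac12$. By (10), $D(g_1)\le(1+o(1))D(g)$.

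*Step 3: averaging.* Apply $u\mapsto\sqrt{J(u^2)}$ successively in $x_1,\dots,x_n$. This produces the bounded Lipschitz function $g_2=(J^{\otimes n}g_1^2)^{1/2}$.

Write $J_j$ for $J$ acting in $x_j$. If $\partial$ is the derivative in any other variable, including $y$, Cauchy–Schwarz gives
$$\big(\partial\sqrt{J_j(u^2)}\big)^2\le J_j\big((\partial u)^2\big).$$
Since $J$ preserves $\mu$, the $j$-th operation can increase only the part of the energy that comes from $\partial/\partial x_j$. Each part is therefore increased at most once, and Lemma 8 gives
$$D(g_2)\le\Big(1+\frac5{b-2}\Big)^2D(g_1).$$

We also have $\mathbb Eg_2(y_R,x)^2=G(y_R)^2$. The function $g_2$ vanishes for $y\le b-1$, and is constant in $x_i$ on $x_i\le b-2$. It also vanishes when $x_i\ge y>b-1$, because $J_i$ acts as the identity at such $x_i$.

*Step 4: transport.* By Step 3, the function
$$h(z,\eta)=g_2(S^{-1}z,S^{-1}\eta_1,\dots,S^{-1}\eta_n),\qquad z\le R,$$
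is admissible with $m=n$. Only $y\in[b-1,y_R]$ contributes to $D(g_2)$, and for such $y$ the derivative $\partial_ig_2$ vanishes unless $x_i\in[b-2,y_R]$. So (8) gives
$$D(g_2)=(1+o(1))\,b\,\mathcal E_R(h)\ge(1-o(1))\,b\operatorname{cap}(R)\,G(y_R)^2.\qquad∎$$

**Proof of the lower bound in Proposition 7.** Let $k<\kappa$, and fix $R>0$ with $\kappa_R>k$. Then $k<R$ and $\operatorname{cap}(R)>1/(R-k)$.

For $g$ as in Lemma 9, (2) and (9) give
$$\int_{y_R}^\infty\mathbb E\big[g_y^2+(V-\varepsilon_k)g^2\big]\ge\int_{y_R}^\infty\big(G'^2+(V_0-\varepsilon_k)G^2\big)\ge-A'(y_R)\,G(y_R)^2.$$
Adding Lemma 9, we obtain
$$Q(g)-\varepsilon_k\int_{y_R}^\infty G^2\ \ge\ b\Big(\operatorname{cap}(R)-\frac1{R-k}-o(1)\Big)G(y_R)^2.$$

It remains to account for $\varepsilon_k\int_{-\infty}^{y_R}G^2$. Since $y_R-b\to0$, (10) and Cauchy–Schwarz give $\sup_{y\le y_R}G^2\le CD(g)$. Together with the first part of (10), this gives $\int_{-\infty}^{y_R}G^2\le Cb^{-3/4}D(g)$ for large $n$. As $\varepsilon_k=O(b^{2/3})$,
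$$\varepsilon_k\int_{-\infty}^{y_R}G^2=O(b^{-1/12})\,D(g).$$
This term can be absorbed in Step 1, so Lemma 9 also holds with $V-\varepsilon_k$ in place of $V$. Hence, for all large $n$ and all such $g$,
$$Q(g)-\varepsilon_k\|g\|^2\ge b\Big(\operatorname{cap}(R)-\frac1{R-k}-o(1)\Big)G(y_R)^2\ge0.$$
Thus $\Lambda_n\ge\varepsilon_k$ for large $n$. Let $k\uparrow\kappa$. ∎

## 5. The upper bound and the moment threshold

**Proof of the upper bound in Proposition 7.** Let $k>\kappa$. Take $R>k+1$ large, and take $m$ and $h$ from Lemma 5.

Suppose first that $m$ divides $n$. Split $x_1,\dots,x_n$ into $m$ equal blocks, and let $\eta_j$ be the image under $S$ of the maximum of block $j$. The $\eta_j$ are independent with distribution function $F_n^{n/m}=F_m$, and $M=S(\max x_i)$. Define
$$g(y,x)=\begin{cases}h(S(y),\eta),&y\le y_R,\\ A(y)\,\chi(S(y)-M),&y\ge y_R.\end{cases}$$
The two formulas agree at $y_R$, and $g$ is a valid test function in (6).

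*The region $y\le y_R$.* Here $g$ is supported where $y=b+O(1/b)$ and all $x_i\le y_R$. On this set $V=O(1)$, so $V<\varepsilon_k$ for large $n$. The gradient of a block maximum has length one almost everywhere. So (8) gives
$$\int_{-\infty}^{y_R}\mathbb E\big[g_y^2+\alpha|\nabla g|^2+(V-\varepsilon_k)g^2\big]\le(1+o(1))\,b\,\mathcal E_R(h). \tag{11}$$

*The region $y\ge y_R$.* Write $X=\chi(S(y)-M)$. By (2) and (9),
$$\begin{aligned}&\int_{y_R}^\infty\mathbb E\big[g_y^2+\alpha|\nabla g|^2+(V_0-\varepsilon_k)g^2\big]\\&\qquad=\int_{y_R}^\infty A^2\,\mathbb E\big[X_y^2+\alpha|\nabla X|^2\big]-A'(y_R)\,\mathbb E\chi(R-M)^2.\end{aligned} \tag{12}$$
Put $s=b(y-y_R)$. For large $n$, and with $C$ independent of $R$,
$$A\le C(1+s),\qquad S(y)\ge R+\frac s2,\qquad \sup_{x\le y}S'(x)\le Cb(1+s).$$
The first bound uses that $\mathrm{Ai}'$ is bounded on $[-a,\infty)$ and that $R-k>1$.

The derivatives of $X$ vanish outside $\{S(y)-1\le M\le S(y)\}$, an event of probability at most $e^{1-S(y)}$. The first term on the right of (12) is therefore at most
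$$Cbe^{-R}\int_0^\infty(1+s)^4e^{-s/2}\,ds.$$
Also $\mathbb E\chi(R-M)^2\ge1-e^{1-R}$. So the sum of the left sides of (11) and (12) is at most
$$b\Big(\mathcal E_R(h)-\frac1{R-k}+Ce^{-R}+o(1)\Big).$$
Since $\frac1{R-k}-\frac1{R-\kappa}\sim(k-\kappa)R^{-2}$, Lemma 5 lets us fix $R$ so that this expression is negative for all large $n$.

Using $\frac12\le\mathbb EX^2\le1$ and the scaling of $A$, we conclude that
$$\frac{Q(g)}{\|g\|^2}\le\varepsilon_k+\frac{\alpha^2}2\,\frac{\int_{y_R}^\infty(y-b)^2A^2}{\int_{y_R}^\infty A^2}=\varepsilon_k+O(L^2/b^2)=\varepsilon_k+o(1).$$

For general $n$, round up to a multiple of $m$. This does not decrease $\gamma_n$, and by (7) it changes $b^2$ and $L$ by $o(1)$. So $\Lambda_n\le\varepsilon_k+o(1)$ along all integers. Let $k\downarrow\kappa$. This proves Proposition 7 and Theorem 1. ∎

**Proof of Theorem 2.** Put $N=N(p)$, $\ell=\log N$ and $P=4\sigma^2p$. As $p\to\infty$ we have $N\to\infty$ and $\gamma_{N-1}\le p<\gamma_N$. By Theorem 1,
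$$P=\ell+a(4\sigma^4\ell)^{1/3}-\tfrac12\log(4\pi\ell)-\sigma^2+\kappa+o(1).$$
Thus $\ell=P+O(P^{1/3})$, which gives $\ell^{1/3}=P^{1/3}+o(1)$ and $\log\ell=\log P+o(1)$. Therefore
$$\ell=4\sigma^2p-a\sigma^2(16p)^{1/3}+\tfrac12\log(16\pi\sigma^2p)+\sigma^2-\kappa+o(1).\qquad∎$$

## 6. Four predators: proof of Theorem 3

Let $\sigma=1$. Let $\mathbb S^3$ be the unit sphere of $\{x\in\mathbb R^5:\sum_{i=0}^4x_i=0\}$, and put
$$T=\{x\in\mathbb S^3:\ x_0>x_i\ \text{ for }1\le i\le4\}.$$
Projecting out the centre of mass and applying (1) gives
$$2\gamma_4(2\gamma_4+2)=\lambda,$$
where $\lambda$ is the first Dirichlet eigenvalue of $T$.

Call a function *symmetric* if it is invariant under permutations of $x_1,\dots,x_4$. The next lemma is a variant of the classical Temple–Lehmann inequality. Its test function needs no boundary condition.

**Lemma 10.** *Let $q(f,g)=\int_T(15fg-\nabla f\cdot\nabla g)$. If $v$ is symmetric and smooth on $\bar T$, and $q(v,v)>0$, then*
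$$\lambda\ge15-\frac{\int_T(\Delta v+15v)^2}{q(v,v)}.$$

*Proof.* The five images of $T$ under permutations of the coordinates tile $\mathbb S^3$. A symmetric $f\in H^1(T)$ extends to a function invariant under all these permutations. The extension lies in $H^1(\mathbb S^3)$, because the transposition exchanging two adjacent tiles fixes their common face pointwise.

On the hyperplane $\sum x_i=0$, the invariant polynomials of degree at most two are spanned by $1$ and $|x|^2$. So there are no invariant spherical harmonics of degree $1$ or $2$. Harmonics of degree at least $3$ have eigenvalue at least $15$. Hence $q(f,f)\le0$ whenever $f$ is symmetric and $\int_Tf=0$.

Let $u>0$ be the first Dirichlet eigenfunction, with $\int_Tu^2=1$. It is symmetric. We may assume $q(u,u)=15-\lambda>0$, since otherwise there is nothing to prove. The quadratic $t\mapsto q(v-tu,v-tu)$ is nonpositive at $t=\int v/\int u$, so its discriminant is nonnegative. Since $u\in H^1_0(T)$,
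$$(15-\lambda)\,q(v,v)\le q(u,v)^2=\Big(\int_Tu\,(\Delta v+15v)\Big)^2\le\int_T(\Delta v+15v)^2.\qquad∎$$

We take $v$ to be a polynomial in $c=\frac{\sqrt5}2x_0$. This is the inner product of $x$ with the centre $(4,-1,-1,-1,-1)/\sqrt{20}$ of $T$.

**The moments of $c$.** For $0\le d\le3$, let $T_d$ be the $d$-dimensional face of $\bar T$ on which $x_0=\dots=x_{3-d}$. Put $I_d(j)=\int_{T_d}c^j$. The projection of the centre of $T$ onto the span of $T_d$ has squared length $\rho_d$, where
$$\rho_3=1,\qquad\rho_2=\tfrac38,\qquad\rho_1=\tfrac16,\qquad\rho_0=\tfrac1{16}.$$
On $T_d$ we have $|\nabla c|^2=\rho_d-c^2$ and $\Delta c=-dc$. On each of its $d+1$ congruent facets, the outward conormal derivative of $c$ is $-\sqrt{\rho_d-\rho_{d-1}}$. Integrating $\Delta(c^j)$ gives, for $d,j\ge1$,
$$(j+d-1)I_d(j)=(j-1)\rho_dI_d(j-2)+(d+1)\sqrt{\rho_d-\rho_{d-1}}\;I_{d-1}(j-1), \tag{13}$$
where the first term on the right is absent for $j=1$.

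Distinct vertices of $T$ have inner product $-\frac14$, and the angles of the triangle $T_2$ equal $\arccos(-\frac13)$. The initial data are therefore
$$I_0(j)=4^{-j},\quad I_1(0)=\arccos(-\tfrac14),\quad I_2(0)=3\arccos(-\tfrac13)-\pi,\quad I_3(0)=\tfrac{2\pi^2}5.$$
Put
$$Y=\sqrt{10}\,I_2(0)=8.1912701\ldots,\qquad Z=\tfrac{5\sqrt3}4I_1(0)=3.9479426\ldots.$$
Then (13) gives the following table.

| $j$ | $I_3(j)$ | value, with error below $10^{-6}$ |
|---|---|---|
| 0 | $2\pi^2/5$ | 3.947842 |
| 1 | $Y/3$ | 2.730423 |
| 2 | $\pi^2/10+Z/4$ | 1.973946 |
| 3 | $19Y/120+\sqrt5/12$ | 1.483290 |
| 4 | $\pi^2/20+47Z/288+5\sqrt5/768$ | 1.152320 |

**The test function.** Take $v=100c^2-45c-6$. Then $\Delta v+15v=700c^2-540c+110$, and
$$15v^2-|\nabla v|^2=190000c^4-153000c^3-25600c^2+26100c-1485,$$
$$(\Delta v+15v)^2=100\,(4900c^4-7560c^3+4456c^2-1188c+121).$$
The table gives $q(v,v)=6865.9\pm0.5$ and $\int_T(\Delta v+15v)^2=46254.5\pm2$. By Lemma 10,
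$$\lambda>15-\frac{46257}{6865}>8.26>2.043\cdot4.043.$$
Thus $2\gamma_4>2.043$. The statement about moments follows from the monotonicity of $\gamma_n$ and the known fact that $\mathbb E\tau_3=\infty$. ∎

**Remark.** The choice $v=4c^2-1$ already gives the finiteness theorem of [RT]. Here $\Delta v=-8v$, and Green's formula with (13) gives
$$q(v,v)=7\int_Tv^2+8\Big(\frac{5\sqrt5}{32}-\frac Z{12}\Big).$$
Lemma 10 yields $\lambda>8$ as soon as the bracket is positive. So $\mathbb E\tau_4<\infty$ follows from the single inequality $\arccos(-\frac14)<\frac{\sqrt{15}}2$, that is, $1.823\ldots<1.936\ldots$.
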